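\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Med}{\mathcal{M}}
\newcommand{\Cen}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\spa}{\smallskip\noindent}
\DeclareMathOperator{\diam}{diam}
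\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The homotopy type of the medial axis in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Lieutier, a bounded open subset of a Euclidean space has the homotopy type of its medial axis, the set of points having several nearest points in the complement. The known extensions of this theorem need a unit sphere of class $C^2$ with positive curvature, which excludes the norms $\ell^p$ for all $p\neq2$. We prove it for a class of norms containing the $L^p$-norms, $1<p<\infty$, in finite or infinite dimension, as well as all real analytic norms on $\R^n$. For these norms, we also show that the medial axis of an arbitrary closed set is an absolute neighborhood retract. Finally, we obtain the homological form of Lieutier's theorem for every strictly convex norm on $\R^n$, with no differentiability assumption.
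\end{abstract}

\tableofcontents

\section*{Introduction}

Let $\Omega$ be a bounded open subset of $\R^n$. Its medial axis $\Med$ is the set of points of $\Omega$ which have at least two nearest points in $\R^n\setminus\Omega$. Since Blum~\cite{Bl67}, this set has served as a lower dimensional substitute for $\Omega$, and a first requirement is that it should carry the topology of $\Omega$. This is not obvious, since $\Med$ need not be closed and may even be dense in $\Omega$.

For the Euclidean norm, Fremlin~\cite{Fr97} proved that $\Med$ is connected when $\Omega$ is, and Lieutier~\cite{Li04} proved that the inclusion $\Med\hookrightarrow\Omega$ is a homotopy equivalence. Lieutier's theorem was extended to Riemannian manifolds by Albano, Cannarsa, Nguyen and Sinestrari~\cite{ACNS13}. Cannarsa, Cheng and Fathi~\cite{CCF17,CCF21} then treated the Hamilton--Jacobi equations associated with Tonelli Hamiltonians, and proved moreover that the singular set is locally contractible. In infinite dimension the same set occurs in approximation theory, see~\cite{BV96} and, for the existence of singular arcs in Hilbert spaces,~\cite{WF89}.

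We consider here the following problem: {\em does Lieutier's theorem hold when nearest points are defined by another norm?} For a norm, the Tonelli condition amounts to asking that the unit sphere be of class $C^2$ with positive curvature. The curvature of the unit sphere of $\ell^p$ vanishes somewhere if $p>2$ and is unbounded if $p<2$. To our knowledge, the problem was open for these norms, already in $\R^3$.

The difficulty is the following. The proofs quoted above rely either on a continuous gradient flow of the distance function $d$ to the complement, or on the uniqueness of the maximizer in a Lax--Oleinik formula. Both come from two-sided bounds on the curvature. Without such bounds, the function $d$ need not be semiconcave in the usual sense, and these uniqueness arguments break down.

We shall not try to construct a flow. We use curves along which $d$ increases almost as fast as possible. Such curves exist in continuous families, and the point is to show that they cannot leave a small neighborhood of $\Med$ after having reached it. We deduce this from a Gronwall inequality for the difference between the elapsed time and the increase of $d$. Repeating the construction, over shorter and shorter times and with better and better precision, we reach $\Med$ itself.

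\medskip
The paper is organized around three statements.
\begin{enumerate}[(a)]
\item
In \S\,\ref{sec:dist} we introduce the {\em balanced} norms, defined by a single inequality which compares smoothness with convexity along each chord of the unit sphere. We check that the $L^p$-norms ($1<p<\infty$), the real analytic norms on $\R^n$ and the $C^2$-norms of positive curvature are balanced (Proposition~\ref{pro:examples}).
\item
In \S\,\ref{sec:homotopy} we prove the main result. For a Banach space with a balanced norm and an open set $\Omega$ on which $d$ is bounded, the inclusion $\Med\hookrightarrow\Omega$ is a homotopy equivalence (Theorem~\ref{th:main}). In finite dimension the same holds for the set of centers of maximal balls. Moreover $\Med$ is an absolute neighborhood retract, hence is locally contractible, even when $d$ is unbounded (Corollary~\ref{cor:anr}).
\item
In \S\,\ref{sec:strict} we consider an arbitrary strictly convex norm on $\R^n$. We show that the natural exhaustion of $\Med$ by compact sets computes the homology of $\Omega$ (Theorem~\ref{th:homology}). In particular $\Med$ is connected when $\Omega$ is. In this generality we do not obtain a homotopy equivalence, see Question~\ref{qu:general}.
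\end{enumerate}

Several tools are borrowed. Filtering the medial axis by the slope of $d$, or by the size of the set of nearest points, goes back in the Euclidean case to~\cite{Li04,CL05,CCL09}. Our vector fields are pseudo-gradients in the sense of Palais~\cite{Pa66}. For Tonelli Hamiltonians, the propagation of singularities along exact curves of maximal slope is studied in~\cite{CCHW24}.

\section{Distance functions}\label{sec:dist}

\subsection{The medial axis}

We begin with some conventions.
\begin{itemize}
\item
$\V$ is a real Banach space and $B(x,r)$ is the open ball with center $x$ and radius $r$.
\item
$F$ is a closed subset of $\V$, with $F\neq\varnothing$ and $F\neq\V$. One sets $\Omega=\V\setminus F$ and $d(x)=\dist(x,F)$. The function $d$ is $1$-Lipschitz.
\item
For $x\in\Omega$ and $\eps>0$, one sets
\[
F_\eps(x)=\{f\in F;\ \nm{x-f}<d(x)+\eps\},\qquad
\lambda(x)=\inf_{\eps>0}\diam F_\eps(x).
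\]
\item
If the norm is G\^ateaux differentiable at $z\neq0$, its differential is denoted by $\xi_z$. Hence $\nm{\xi_z}=1$, $\pr{\xi_z}{z}=\nm z$ and $\nm{z+w}\geq\nm z+\pr{\xi_z}{w}$ for all $w\in\V$.
\item
A metrizable space $S$ is an {\em absolute neighborhood retract} (an ANR for short) if every continuous map to $S$, defined on a closed subset of a metric space, extends continuously to a neighborhood of this subset.
\end{itemize}

\begin{definition}
\begin{enumerate}[(a)]
\item The {\em medial axis} of $\Omega$ is the set $\Med=\{x\in\Omega;\ \lambda(x)>0\}$.
\item The {\em central set} $\Cen$ of $\Omega$ is the set of $x\in\Omega$ such that $B(x,d(x))$ is maximal among the open balls contained in $\Omega$.
\end{enumerate}
\end{definition}

\begin{remark}
If $\dim\V<\infty$, then $\lambda(x)$ is the diameter of the set of points of $F$ nearest to $x$, and one recovers the usual medial axis. In general, a point $x\in\Omega$ lies outside $\Med$ if and only if every sequence $(f_k)$ in $F$ with $\nm{x-f_k}\to d(x)$ converges.
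\end{remark}

\subsection{Balanced norms}

Assume that the norm is G\^ateaux differentiable on $\V\setminus\{0\}$. For unit vectors $z,v$, one sets
\[
\delta(z,v)=1-\pr{\xi_z}{v}\in[0,2].
\]
By convexity, $\nm{z+\tau(v-z)}\geq1-\tau\,\delta(z,v)$. We ask that the error in this inequality be small compared with $\tau\,\delta(z,v)$.

\begin{definition}\label{def:balanced}
One says that the norm is {\em balanced} if it is uniformly convex, G\^ateaux differentiable on $\V\setminus\{0\}$, and if there exist $C\geq1$ and $0<\kappa\leq1$ such that
\begin{equation}\label{eq:balanced}
\nm{z+\tau(v-z)}\leq1-\tau\,\delta(z,v)+C\tau^{1+\kappa}\,\delta(z,v)
\end{equation}
for all unit vectors $z,v$ and all $\tau\in[0,1]$.
\end{definition}

\begin{proposition}\label{pro:examples}
The following norms are balanced.
\begin{enumerate}[\rm(a)]
\item
The norm of a real space $L^p$ over any measure space, $1<p<\infty$.
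\item
A norm $N$ on $\R^n$, of class $C^{k+2}$ outside $0$ for some $k\geq0$, with the following property: for each unit vector $z$ and each $e\neq0$ with $\pr{\xi_z}{e}=0$, one of the derivatives $\partial_e^jN(z)$, $2\leq j\leq k+2$, is not zero.
\item
A norm on $\R^n$ which is real analytic outside $0$.
\end{enumerate}
\end{proposition}

The case $k=0$ of (b) is that of a $C^2$ unit sphere with positive curvature.

\begin{proof}
(a) Uniform convexity is Clarkson's theorem~\cite{Cl36}, and $\xi_z=|z|^{p-2}z$ for $\nm z=1$. For real numbers $a,b$, set
\[
\beta(a,b)=|a+b|^p-|a|^p-p|a|^{p-2}ab .
\]
The quotient of $\beta(a,b)$ by $(|a|+|b|)^{p-2}b^2$ is homogeneous of degree $0$, is continuous and positive for $b\neq0$, and tends to $p(p-1)/2$ as $(a,b)\to(\pm1,0)$. Hence it is bounded above and below by positive constants. It follows that, with $1+\kappa=\min(p,2)$ and a suitable $C\geq1$,
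\[
\beta(a,\tau b)\leq C\tau^{1+\kappa}\beta(a,b)\qquad(0\leq\tau\leq1).
\]
Let $z,v$ be unit vectors and $\delta=\delta(z,v)$. Then $\int\beta(z,v-z)=p\delta$, and
\[
\nm{z+\tau(v-z)}^p=1-p\tau\delta+\int\beta(z,\tau(v-z))\leq1-p(\tau-C\tau^{1+\kappa})\delta .
\]
One concludes by the inequality $t^{1/p}\leq1+(t-1)/p$, valid for $t\geq0$.

\spa
(b) The unit sphere contains no segment, so that the norm is uniformly convex. Let $z\neq v$ be unit vectors and set
\[
\ell=\nm{v-z},\quad e=(v-z)/\ell,\quad\delta=\delta(z,v),\quad
R(\tau)=\nm{z+\tau(v-z)}-1+\tau\delta .
\]
We shall prove that $R(\tau)\leq C\tau^2\delta$.

Assume first that $\ell$ is small, and set $Q(t)=\partial_e^2N(z+te)\geq0$. Taylor's formula gives
\[
\delta=\int_0^\ell(\ell-t)Q(t)\,dt,\qquad R(\tau)\leq\tau^2\ell^2\sup_{[0,\ell]}Q .
\]
Let $P$ be the Taylor polynomial of order $k$ of $Q$ at $0$. Since $\pr{\xi_z}{e}=-\delta/\ell=O(\ell)$, the hypothesis and compactness show that one of the coefficients of $P$ is bounded away from $0$. Therefore $\sup_{[0,\ell]}|P|\geq c\ell^k$ for some $c>0$, whereas $\sup_{[0,\ell]}|Q-P|=o(\ell^k)$, uniformly in $z$ and $e$. All norms on the space of polynomials of degree $\leq k$ being equivalent, one has
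\[
\ell^2\sup_{[0,\ell]}|P|\leq C_k\int_0^\ell(\ell-t)|P(t)|\,dt .
\]
Hence there exists $\ell_0>0$ such that $\ell^2\sup_{[0,\ell]}Q\leq2C_k\delta$ whenever $\ell\leq\ell_0$. This gives the result in this case.

If $\ell\geq\ell_0$, then $\delta$ is bounded below by a positive constant. For $\tau\leq1/4$ one has $R(\tau)=O(\tau^2)$ uniformly, since the segment from $z$ to $z+\tau(v-z)$ stays outside $B(0,1/2)$. For $\tau\geq1/4$ one has $R(\tau)\leq\tau\delta\leq4\tau^2\delta$.

\spa
(c) Let $z$ and $e$ be as in (b). The line $z+\R e$ does not contain $0$. The restriction of the norm to this line is analytic and tends to $+\infty$ at both ends, hence is not affine. Thus one of its derivatives of order $\geq2$ at $z$ is not zero. By compactness, this order can be bounded independently of $z$ and $e$, and (b) applies.
\end{proof}

Until the end of \S\,\ref{sec:homotopy}, we assume:
\begin{equation}\label{hyp:bal}
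\text{\em the norm of\/ $\V$ is balanced, with constants $C$ and $\kappa$.}
\end{equation}
Define $\theta\in\,]0,1/4]$ by $C\theta^\kappa=1/4$, and set
\[
\psi(s)=\begin{cases}s-Cs^{1+\kappa}&\text{if }0\leq s\leq\theta,\\
\theta-C\theta^{1+\kappa}&\text{if }s\geq\theta,\end{cases}
\qquad\quad\psi_r(h)=r\,\psi(h/r)\quad(r>0).
\]
The function $\psi$ is concave, non-decreasing and $1$-Lipschitz. It is positive for $s>0$, and $\psi(s)/s$ increases to $1$ as $s$ decreases to $0$. In particular, $\psi_r(h)$ is non-decreasing in $r$, and $\psi_r(h)\leq\min(r,h)$. We also set
\[
E(t)=\int_0^t\Bigl(\frac1{\psi(s)}-\frac1s\Bigr)ds .
\]
The integrand is non-negative and is $O(s^{\kappa-1})$ near $0$. Hence $E$ is finite, continuous and non-decreasing, $E(0)=0$, and
\begin{equation}\label{eq:E}
\int_\tau^T\frac{dh}{\psi_r(h)}\leq\log\frac T\tau+E(T/r)\qquad(0<\tau\leq T).
\end{equation}

\begin{lemma}\label{le:norm}
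Let $r>0$.
\begin{enumerate}[\rm(i)]
\item If $\nm z\geq r$, $\nm v=1$ and $h\geq0$, then
$\nm{z+hv}\leq\nm z+h-\psi_r(h)\,(1-\pr{\xi_z}{v})$.
\item The map $z\mapsto\xi_z$ is uniformly continuous on $\{\nm z\geq r\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $r=\nm z$. Set $u=z/r$ and $\tau=h/(r+h)$, so that
\[
z+hv=(r+h)\bigl(u+\tau(v-u)\bigr).
\]
By~\eqref{eq:balanced}, $\nm{z+hv}\leq r+h-h(1-C\tau^\kappa)\delta(u,v)$. Since $\tau\leq h/r$, this is enough when $h\leq\theta r$. For larger $h$, use $\nm{z+hv}\leq\nm{z+\theta rv}+h-\theta r$.

\spa
(ii) Let $z,z'$ have norm $\geq r$, let $\nm v=1$ and let $0<h\leq\theta r$. By (i) applied to $-v$,
\[
\nm{z-hv}\leq\nm z-h\pr{\xi_z}{v}+2Ch(h/r)^\kappa .
\]
Therefore
\[
\pr{\xi_{z'}}{v}\geq\frac{\nm{z'}-\nm{z'-hv}}h\geq\pr{\xi_z}{v}-2C(h/r)^\kappa-\frac{2\nm{z-z'}}h .
\]
Thus $\nm{\xi_z-\xi_{z'}}\leq2C(h/r)^\kappa+2\nm{z-z'}/h$, and $h$ is arbitrarily small.
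\end{proof}

\subsection{The defect}

For $x\in\Omega$ and $v\in\V$, one sets
\begin{equation}\label{eq:defect}
\rho(x,v)=\sup_{\eps>0}\ \inf_{f\in F_\eps(x)}\pr{\xi_{x-f}}{v},\qquad
m(x)=1-\sup_{\nm v\leq1}\rho(x,v).
\end{equation}
Since $|\rho(x,v)|\leq\nm v$, one has $0\leq m(x)\leq1$. We call $m(x)$ the {\em defect} at $x$. It is the amount by which the upward slope of $d$ at $x$ falls short of $1$.

\begin{lemma}\label{le:defect}
\begin{enumerate}[\rm(i)]
\item The function $\rho(x,v)$ is concave in $v$ and lower semi-continuous in $x$. The function $m$ is upper semi-continuous on $\Omega$.
\item One has $\liminf_{\tau\to0^+}\bigl(d(x+\tau v)-d(x)\bigr)/\tau\geq\rho(x,v)$.
\item One has $\Med=\{x\in\Omega;\ m(x)>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $\eps$ decreases, the infimum in~\eqref{eq:defect} increases. Hence $\rho(x,\cdot)$ is a limit of concave functions. If $\nm{y-x}<\eps/3$, then $F_{\eps/3}(y)\subset F_\eps(x)$. Together with Lemma~\ref{le:norm}~(ii), this proves the lower semi-continuity of $\rho(\cdot,v)$. The assertion on $m$ follows.

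\spa
(ii) Fix $\eps>0$. If $2\tau\nm v<\eps$, then $d(x+\tau v)$ is the infimum of $\nm{x+\tau v-f}$ over $f\in F_\eps(x)$. For such an $f$, one has $\nm{x+\tau v-f}\geq d(x)+\tau\pr{\xi_{x-f}}{v}$.

\spa
(iii) Assume $\lambda(x)=0$. As $\eps\to0$, the sets $F_\eps(x)$ shrink to a point $f$ with $\nm{x-f}=d(x)$. By Lemma~\ref{le:norm}~(ii), $\rho(x,v)=1$ for $v=(x-f)/d(x)$. Hence $m(x)=0$.

Conversely, assume $m(x)=0$ and let $\eta>0$. There exist $v$ with $\nm v\leq1$ and $0<\eps\leq\eta$ such that $\pr{\xi_{x-f}}{v}>1-\eta$ for all $f\in F_\eps(x)$. The unit vectors $u_f=(x-f)/\nm{x-f}$ then satisfy $\nm{u_f+v}>2-\eta$. By uniform convexity, $\sup_f\nm{u_f-v}$ tends to $0$ with $\eta$. Since $d(x)\leq\nm{x-f}<d(x)+\eta$, so does $\diam F_\eps(x)$.
\end{proof}

In the next estimate, it is essential that the error term is proportional to $m(x)$.

\begin{proposition}\label{pro:forward}
Let $x\in\Omega$, $0<r\leq d(x)$, $y\in\V$ and $h\geq\nm{y-x}$. Then
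\begin{equation}\label{eq:forward}
d(y)\leq d(x)+h-\psi_r(h)\,m(x).
\end{equation}
\end{proposition}

\begin{proof}
The right-hand side being non-decreasing in $h$, we may assume $y=x+hv$ with $\nm v=1$. Let $\eps>0$. Since $\rho(x,v)\leq1-m(x)$, there exists $f\in F_\eps(x)$ such that $1-\pr{\xi_{x-f}}{v}\geq m(x)-\eps$. By Lemma~\ref{le:norm}~(i),
\[
d(y)\leq\nm{x-f+hv}\leq d(x)+\eps+h-\psi_r(h)\,(m(x)-\eps).
\]
It remains to let $\eps$ tend to $0$.
\end{proof}

\begin{corollary}
One has $\Med\subset\Cen$.
\end{corollary}

\begin{proof}
If $B(x,d(x))\subset B(y,s)\subset\Omega$, then $d(x)+\nm{y-x}\leq s\leq d(y)$. When $m(x)>0$, inequality~\eqref{eq:forward} forces $y=x$, hence $s=d(x)$.
\end{proof}

\section{Homotopy type}\label{sec:homotopy}

Recall that we assume~\eqref{hyp:bal}.

\subsection{Ascending curves}

\begin{definition}\label{def:asc}
Let $0<\eta\leq r\leq1$. An {\em $(r,\eta)$-ascending curve} is the data of a $1$-Lipschitz map $\gamma\colon\R_{\geq0}\to\Omega$ with $d(\gamma(0))\geq2r$ and of a continuous function $q\colon\R_{\geq0}\to\,]0,1]$, such that:
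\begin{enumerate}[(a)]
\item $d(\gamma(b))-d(\gamma(a))\geq\int_a^b(1-q)$ for $0\leq a\leq b$,
\item for each $a\geq0$, there exists $y\in\Omega$ with $\nm{y-\gamma(a)}\leq\eta$ and $m(y)\geq q(a)-\eta$.
\end{enumerate}
\end{definition}

In other words, $d$ increases along $\gamma$ at rate at least $1-q$, and the loss $q$ is accounted for by the defect at a nearby point. In particular, $d\circ\gamma$ is non-decreasing.

\begin{proposition}\label{pro:family}
Let $P$ be a metric space. Let $g\colon P\to\Omega$ and $r,\eta\colon P\to\,]0,1]$ be continuous maps with $\eta\leq r$ and $2r\leq d\circ g$. Then there exist continuous maps $\gamma\colon P\times\R_{\geq0}\to\Omega$ and $q\colon P\times\R_{\geq0}\to\,]0,1]$ such that, for each $p\in P$, the pair $(\gamma(p,\cdot),q(p,\cdot))$ is an $(r(p),\eta(p))$-ascending curve starting at $g(p)$.
\end{proposition}

\begin{proof}
(i) Let $\alpha=(p_\alpha,y_\alpha)\in P\times\Omega$ and set
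\[
q_\alpha=\min\bigl(1,\ m(y_\alpha)+\eta(p_\alpha)/2\bigr).
\]
If $q_\alpha=1$, set $v_\alpha=0$. Otherwise, choose $v_\alpha$ with $\nm{v_\alpha}\leq1$ and $\rho(y_\alpha,v_\alpha)>1-q_\alpha$. By Lemma~\ref{le:defect}~(i), there is an open neighborhood $U_\alpha$ of $\alpha$ such that, for $(p,y)\in U_\alpha$,
\begin{equation}\label{eq:Ualpha}
\rho(y,v_\alpha)\geq1-q_\alpha,\qquad\nm{y-y_\alpha}\leq\eta(p),\qquad m(y_\alpha)\geq q_\alpha-\eta(p).
\end{equation}
Since $P\times\Omega$ is a metric space, there is a locally finite partition of unity $\{\varphi_\alpha\}$ by locally Lipschitz functions, subordinate to this covering. Set
\[
W=\sum_\alpha\varphi_\alpha v_\alpha,\qquad\widetilde q=\sum_\alpha\varphi_\alpha q_\alpha .
\]
These maps are locally Lipschitz, $\nm W\leq1$ and $0<\widetilde q\leq1$. By concavity,
\begin{equation}\label{eq:W}
\rho(y,W(p,y))\geq1-\widetilde q(p,y).
\end{equation}

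\spa
(ii) Let $\gamma(p,\cdot)$ be the maximal solution of $\dot\gamma=W(p,\gamma)$ with $\gamma(p,0)=g(p)$, and set $q(p,a)=\widetilde q(p,\gamma(p,a))$. By~\eqref{eq:W} and Lemma~\ref{le:defect}~(ii), the lower right derivative of the Lipschitz function $d(\gamma(p,\cdot))$ is at least $1-q(p,\cdot)$. This gives condition (a). In particular, the solution stays in the complete set $\{d\geq d(g(p))\}\subset\Omega$. As its speed is bounded, it is defined for all positive times. It depends continuously on $p$ and on time, since $W$ is locally Lipschitz.

\spa
(iii) Given $(p,y)$, there is an index $\alpha$ with $\varphi_\alpha(p,y)>0$ and $q_\alpha\geq\widetilde q(p,y)$. Hence condition (b) follows from~\eqref{eq:Ualpha}.
\end{proof}

\subsection{Propagation of the defect}

We now show that a loss suffered at any time along an ascending curve is still visible near its endpoint, up to a factor which does not depend on the precision $\eta$.

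\begin{proposition}\label{pro:propagation}
Let $(\gamma,q)$ be an $(r,\eta)$-ascending curve.
\begin{enumerate}[\rm(i)]
\item
If $0\leq a\leq b$ and $\nm{y-\gamma(a)}\leq r$, then
\begin{equation}\label{eq:loss}
\int_a^bq\ \geq\ \psi_r(b-a)\,m(y)-2\nm{y-\gamma(a)} .
\end{equation}
\item
For each $T>0$, there exists $y\in\Omega$ such that $\nm{y-\gamma(T)}\leq2\sqrt\eta$ and
\begin{equation}\label{eq:end}
m(y)\ \geq\ e^{-E(T/r)}\cdot\frac1T\int_0^Tq\ -\ 4\sqrt\eta .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Set $h=b-a$ and $\zeta=\nm{y-\gamma(a)}$. Then $d(y)\geq r$ and $\nm{\gamma(b)-y}\leq h+\zeta$. By Proposition~\ref{pro:forward},
\[
d(\gamma(b))\leq d(y)+h+\zeta-\psi_r(h+\zeta)\,m(y)\leq d(\gamma(a))+h+2\zeta-\psi_r(h)\,m(y).
\]
On the other hand, $d(\gamma(b))\geq d(\gamma(a))+h-\int_a^bq$.

\spa
(ii) Set $\tau=\sqrt\eta$ and $\bar q=\frac1T\int_0^Tq$. Note that $\eta\leq\tau$. By Definition~\ref{def:asc}~(b), it is enough to find $a\in[0,T]$ such that
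\begin{equation}\label{eq:goodtime}
T-a\leq\tau\quad\text{and}\quad q(a)\geq e^{-E(T/r)}\bar q-3\tau .
\end{equation}
If $T\leq\tau$, any $a$ with $q(a)\geq\bar q$ will do. Assume $T>\tau$ and set
\[
Q(a)=3\eta+\int_a^Tq\qquad(0\leq a\leq T).
\]
Apply~\eqref{eq:loss} with $b=T$ and with the point $y$ given by Definition~\ref{def:asc}~(b) at time $a$. Since $\psi_r\leq1$, we get
\[
\psi_r(T-a)\,q(a)\leq\psi_r(T-a)\,m(y)+\eta\leq Q(a).
\]
As $Q'=-q$, this reads $(\log Q)'(a)\geq-1/\psi_r(T-a)$ for $a<T$. Integrating from $0$ to $T-\tau$ and using~\eqref{eq:E}, we obtain
\[
Q(T-\tau)\geq\frac\tau T\,e^{-E(T/r)}\,Q(0)\geq\tau\,e^{-E(T/r)}\,\bar q .
\]
Hence the mean value of $q$ on $[T-\tau,T]$ is at least $e^{-E(T/r)}\bar q-3\eta/\tau$. This proves~\eqref{eq:goodtime}.
\end{proof}

\subsection{The selection theorem}

The next result means that every inscribed ball, once slightly shrunk, is contained in an inscribed ball centered on the medial axis, and that the latter may be chosen continuously.

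\begin{theorem}[The selection theorem]\label{th:selection}
Assume~\eqref{hyp:bal} and assume that $d$ is bounded. Then there exists a continuous map $G\colon\Omega\times\R_{>0}\to\Med$ such that
\begin{equation}\label{eq:selection}
\nm{G(x,\eps)-x}\leq d(G(x,\eps))-d(x)+\eps\qquad\text{for all }x\in\Omega,\ \eps>0.
\end{equation}
\end{theorem}

\begin{proof}
After a homothety, we may assume $d\leq1$. Set $P=\Omega\times\R_{>0}$.

\spa
(i) We first fix the parameters. For $k\geq1$, choose $c_k\in\,]0,2^{-k}]$ so small that
\begin{equation}\label{eq:ck}
e^{-E(s)}\,\psi(s)/s\geq1-2^{-k-2}\qquad\text{for }0<s\leq c_k .
\end{equation}
Define positive continuous functions of $p=(x,\eps)\in P$ by
\begin{gather*}
r=d(x)/2,\qquad t=\min(1,\eps/2),\qquad\mu=\tfrac18\,t\,e^{-E(2/r)},\\
T_k=c_k\,t\,r\quad(k\geq1),\qquad\sqrt{\eta_k}=2^{-k-6}\mu\,T_{k+1}\quad(k\geq0).
\end{gather*}
Note that $\eta_k\leq2\sqrt{\eta_k}\leq r\leq1$. We shall construct continuous maps $g_k\colon P\to\Omega$, $k\geq0$, with $d\circ g_k\geq2r$ and with the following property:
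\begin{equation}\label{eq:induction}
\parbox{0.78\textwidth}{for each $p\in P$, there exists $y_k\in\Omega$ such that
$\nm{y_k-g_k(p)}\leq2\sqrt{\eta_k}$ and $m(y_k)\geq(2+2^{-k})\mu$.}
\end{equation}
The point $y_k$ is not required to depend continuously on $p$. In the sequel we often omit $p$ from the notation.

\spa
(ii) Let us construct $g_0$. Proposition~\ref{pro:family} gives a continuous family $(\gamma,q)$ of $(r,\eta_0)$-ascending curves with $\gamma(0)=x$. Since $d\leq1$, Definition~\ref{def:asc}~(a) implies $\int_0^Tq\geq T-1$ for all $T$. As $q$ is positive and continuous, there is a unique $T_0\in\,]0,2]$ such that $\int_0^{T_0}q=t$, and $T_0$ is a continuous function of $p$. Set $g_0=\gamma(T_0)$. Then $d(g_0)\geq d(x)$ and
\begin{equation}\label{eq:g0}
\nm{g_0-x}\leq T_0\leq d(g_0)-d(x)+t .
\end{equation}
By Proposition~\ref{pro:propagation}~(ii), there exists $y_0$ with $\nm{y_0-g_0}\leq2\sqrt{\eta_0}$ and
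\[
m(y_0)\geq e^{-E(2/r)}\,t/2-4\sqrt{\eta_0}=4\mu-4\sqrt{\eta_0}\geq3\mu .
\]

\spa
(iii) Assume that $g_{k-1}$ is constructed for some $k\geq1$. Let $(\gamma,q)$ now be a continuous family of $(r,\eta_k)$-ascending curves with $\gamma(0)=g_{k-1}$, and set $g_k=\gamma(T_k)$. Then
\begin{equation}\label{eq:gk}
\nm{g_k-g_{k-1}}\leq T_k\leq2^{-k}t,\qquad d(g_k)\geq d(g_{k-1}).
\end{equation}
Applying~\eqref{eq:loss} with $a=0$, $b=T_k$ and $y=y_{k-1}$, we find
\[
\frac1{T_k}\int_0^{T_k}q\ \geq\ \frac{\psi_r(T_k)}{T_k}\,m(y_{k-1})-\frac{4\sqrt{\eta_{k-1}}}{T_k}
\ =\ \frac{\psi(T_k/r)}{T_k/r}\,m(y_{k-1})-2^{-k-3}\mu .
\]
Let $y_k$ be given by Proposition~\ref{pro:propagation}~(ii) with $T=T_k$. One has $T_k/r\leq c_k$ and $4\sqrt{\eta_k}\leq2^{-k-4}\mu$. Hence, by~\eqref{eq:ck},
\begin{align*}
m(y_k)&\geq(1-2^{-k-2})(2+2^{1-k})\mu-2^{-k-3}\mu-2^{-k-4}\mu\\
&\geq(2+2^{1-k})\mu-2^{-k}\bigl(\tfrac34+\tfrac18+\tfrac1{16}\bigr)\mu\ \geq\ (2+2^{-k})\mu .
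\end{align*}
This proves~\eqref{eq:induction}.

\spa
(iv) By~\eqref{eq:gk}, the maps $g_k$ converge uniformly to a continuous map $G$, with $\nm{G-g_0}\leq t$ and $d(G)\geq d(g_0)>0$. For each $p$, the points $y_k$ converge to $G(p)\in\Omega$. Since $m$ is upper semi-continuous, $m(G)\geq2\mu>0$. Thus $G$ takes its values in $\Med$, by Lemma~\ref{le:defect}~(iii). Finally,~\eqref{eq:g0} gives
\[
\nm{G-x}\leq d(g_0)-d(x)+2t\leq d(G)-d(x)+\eps .\qedhere
\]
\end{proof}

\subsection{The homotopy theorem}

\begin{lemma}\label{le:limit}
Let $G$ be as in {\rm Theorem~\ref{th:selection}}. Assume either that $x\in\Med$, or that $\dim\V<\infty$ and $x\in\Cen$. Then $G(x',\eps)\to x$ as $(x',\eps)\to(x,0)$.
\end{lemma}

\begin{proof}
Set $y=G(x',\eps)$. By~\eqref{eq:selection},
\begin{equation}\label{eq:limit}
\nm{y-x}\leq d(y)-d(x)+\eps+2\nm{x'-x} .
\end{equation}
If $x\in\Med$, we combine this with~\eqref{eq:forward} and get
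\[
\psi_{d(x)}(\nm{y-x})\,m(x)\leq\eps+2\nm{x'-x}.
\]
Since $m(x)>0$, it follows that $y\to x$.

Now assume $\dim\V<\infty$ and $x\in\Cen$. By~\eqref{eq:limit}, the point $y$ remains bounded, and any cluster point $y_\infty$ satisfies $\nm{y_\infty-x}\leq d(y_\infty)-d(x)$. Then $B(x,d(x))\subset B(y_\infty,d(y_\infty))\subset\Omega$. By maximality, $y_\infty=x$.
\end{proof}

\begin{theorem}[The homotopy theorem]\label{th:main}
Let $\V$ be a Banach space with a balanced norm, and assume that $d$ is bounded {\rm(}for instance, that $\Omega$ is bounded\/{\rm)}.
\begin{enumerate}[\rm(a)]
\item The inclusion $\Med\hookrightarrow\Omega$ is a homotopy equivalence, and $\Med$ is an ANR.
\item If $\dim\V<\infty$, the same holds for every set $S$ such that $\Med\subset S\subset\Cen$.
\end{enumerate}
\end{theorem}

\begin{proof}
We treat both cases together, with $S=\Med$ in case (a). Denote by $j\colon S\hookrightarrow\Omega$ the inclusion, and define $R\colon\Omega\to S$ by $R(x)=G(x,d(x)/2)$.

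\spa
(i) By~\eqref{eq:selection}, $\nm{R(x)-x}<d(R(x))$. Hence the segment from $x$ to $R(x)$ is contained in $\Omega$, and $j\circ R$ is homotopic to the identity of $\Omega$.

\spa
(ii) For $x\in S$, set $H(x,s)=G(x,s\,d(x)/2)$ if $0<s\leq1$, and $H(x,0)=x$. By Lemma~\ref{le:limit}, the map $H\colon S\times[0,1]\to S$ is continuous. Hence $R\circ j$ is homotopic to the identity of $S$.

\spa
(iii) Let $A$ be a non-empty closed subset of a metric space $Z$ and let $u\colon A\to S$ be continuous. By Dugundji's theorem~\cite{Du51}, $u$ extends to a continuous map $\bar u\colon Z\to\V$. The set $U=\bar u^{-1}(\Omega)$ is an open neighborhood of $A$. We extend $u$ to $U$ by
\[
z\longmapsto G\bigl(\bar u(z),\dist(z,A)\bigr)\qquad(z\in U\setminus A).
\]
This extension takes its values in $S$, and it is continuous by Lemma~\ref{le:limit}.
\end{proof}

\begin{corollary}\label{cor:anr}
Let $\V$ be a Banach space with a balanced norm and let $F$ be any non-empty proper closed subset. Then $\Med$ is an ANR. In particular, it is locally contractible.
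\end{corollary}

\begin{proof}
Let $x\in\Med$ and set $F'=F\cup(\V\setminus B(x,4d(x)))$. For $y\in B(x,d(x))$ and $\eps\leq d(x)$, one has $F'_\eps(y)=F_\eps(y)$. Hence $\Med$ coincides in $B(x,d(x))$ with the medial axis of the bounded open set $\V\setminus F'$, which is an ANR by Theorem~\ref{th:main}. Now an open subset of an ANR is an ANR, a metrizable space covered by open ANR's is an ANR, and an ANR is locally contractible (see~\cite{Hu65}).
\end{proof}

\begin{example}
Theorem~\ref{th:main}~(b) applies to $\ell^p$ for all $1<p<\infty$, but not for $p=\infty$. Endow $\R^2$ with the maximum norm and let
\[
\Omega=\,]-2,1[^2\ \cup\ ]-1,2[^2 .
\]
A ball $I\times J\subset\Omega$ lies in one of these two squares. Otherwise, up to symmetry, $\sup I>1$. This forces $J\subset\,]-1,2[$, then $\inf I<-1$, then $J\subset\,]-1,1[$, which is impossible since $I$ and $J$ have the same length. Thus $\Cen$ consists of two points, although $\Omega$ is connected. Since the planes $\ell^1$ and $\ell^\infty$ are isometric, the same happens for $p=1$.
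\end{example}

\section{Strictly convex norms}\label{sec:strict}

In this section we drop~\eqref{hyp:bal} and assume instead:
\begin{equation}\label{hyp:strict}
\text{\em $\V=\R^n$, the norm is strictly convex and $\Omega$ is bounded.}
\end{equation}
We can no longer push $\Omega$ into $\Med$. We shall instead push the complement of a large compact part of $\Med$ towards $F$, along straight segments, and conclude by duality.

\subsection{Retraction of the complement}

For $x\in\Omega$, denote by $\Pi(x)$ the set of points of $F$ nearest to $x$. The set-valued map $\Pi$ is upper semi-continuous with compact values, and $\lambda(x)=\diam\Pi(x)$. For $\ell>0$, one sets
\[
\Med_\ell=\{x\in\Omega;\ \lambda(x)\geq\ell\}.
\]
One has $d\geq\ell/2$ on $\Med_\ell$. Hence $\Med_\ell$ is compact, and $\Med$ is the increasing union of the $\Med_\ell$'s as $\ell$ decreases to $0$. We set $D=\sup d$.

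\begin{lemma}\label{le:uniform}
For each $\ell>0$, there exists $c\in\,]0,1]$ such that
\[
d(y)\leq d(x)+(1-c)\nm{y-x}\qquad\text{whenever }x\in\Med_\ell\text{ and }\nm{y-x}\leq2D .
\]
\end{lemma}

\begin{proof}
Write $y=x+hv$ with $\nm v=1$, and set $r=d(x)\in[\ell/2,D]$. There exists $f\in\Pi(x)$ such that the unit vector $z=(x-f)/r$ satisfies $\nm{z-v}\geq\ell/(2D)$. The function
\[
\chi(s)=r+s-\nm{rz+sv}
\]
is concave and vanishes at $0$. By strict convexity, $\chi(2D)>0$. The triples $(r,z,v)$ under consideration lie in a compact set on which $z\neq v$. Hence $\chi(2D)\geq2Dc$ for some $c\in\,]0,1]$ independent of $x$ and $y$. By concavity, $\chi(h)\geq ch$. Therefore $d(y)\leq\nm{rz+hv}\leq r+(1-c)h$.
\end{proof}

\begin{proposition}\label{pro:retract}
Let $\ell>0$, let $c$ be as in {\rm Lemma~\ref{le:uniform}} and let $0<\ell'<c\ell/4$. Then there exists a homotopy
\[
h_t\colon\V\setminus\Med_{\ell'}\to\V\setminus\Med_\ell\qquad(0\leq t\leq1)
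\]
such that $h_0$ is the inclusion and $d(h_t(y))\leq(1-t)d(y)+t\ell'$ for all $y$ and $t$.
\end{proposition}

\begin{proof}
(i) Let $y_0\in\Omega\setminus\Med_{\ell'}$ and $f_0\in\Pi(y_0)$. For $y$ in a neighborhood of $y_0$, one has $\Pi(y)\subset B(f_0,\ell')$ and $\nm{y-f_0}<2d(y)$. Gluing these points $f_0$ by a partition of unity, we get a continuous map $\pi\colon\Omega\setminus\Med_{\ell'}\to\V$ such that
\[
\nm{\pi(y)-f}\leq\ell'\ \text{ for all }f\in\Pi(y),\qquad\nm{\pi(y)-y}\leq2d(y).
\]
By the second inequality, $\pi$ extends continuously by the identity on $F$. We set
\[
h_t(y)=(1-t)y+t\,\pi(y).
\]
For $y\in\Omega$ and $f\in\Pi(y)$, one has $h_t(y)-f=(1-t)(y-f)+t(\pi(y)-f)$. This gives the bound on $d(h_t(y))$, which is obvious for $y\in F$.

\spa
(ii) It remains to check that $x=h_t(y)$ does not belong to $\Med_\ell$. Assume the contrary. Then $t>0$ and $y\in\Omega$. Set $r=d(y)$. From $\ell/2\leq d(x)\leq(1-t)r+t\ell'$ and $\ell'<\ell/2$, we deduce $r\geq\ell/2$. Moreover $\nm{y-x}\leq t(r+\ell')\leq2D$. Lemma~\ref{le:uniform} now gives
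\[
r\leq(1-t)r+t\ell'+(1-c)\,t\,(r+\ell').
\]
Hence $cr\leq2\ell'<c\ell/2$, which contradicts $r\geq\ell/2$.
\end{proof}

\subsection{The homology theorem}

Cohomology is singular cohomology with coefficients in $\Z$. For a compact subset $A$ of $\V$, one sets
\[
H^{\mathrm{st}}_k(A)=H^{n-k}(\V,\V\setminus A).
\]
This is the Steenrod homology of $A$, and it is functorial with respect to inclusions. We only need the fact that, by Alexander duality, it is naturally isomorphic to singular homology when $A$ is a polyhedron. In particular, the inductive limit of the groups $H^{\mathrm{st}}_k(A)$, where $A$ ranges over the compact subsets of $\Omega$, is $H_k(\Omega)$.

\begin{theorem}\label{th:homology}
Assume~\eqref{hyp:strict}. For each $k$, the natural map
\[
\varinjlim_{\ell\to0}H^{\mathrm{st}}_k(\Med_\ell)\longrightarrow H_k(\Omega)
\]
is an isomorphism.
\end{theorem}

\begin{proof}
Set $U_\ell=\V\setminus\Med_\ell$ and $O_\eps=\{x\in\V;\ d(x)<\eps\}$. One has $O_{\ell/2}\subset U_\ell$, and the compact sets $\V\setminus O_\eps$ exhaust $\Omega$. By the long exact sequence of a pair, it is enough to prove that, for each $j$, restriction induces an isomorphism
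\[
\varinjlim_{\ell\to0}H^j(U_\ell)\longrightarrow\varinjlim_{\eps\to0}H^j(O_\eps).
\]

\spa
(i) Let $\alpha\in H^j(U_\ell)$ vanish on $O_\eps$, with $\eps\leq\ell/2$. Apply Proposition~\ref{pro:retract} with $\ell'<\eps$. Then $h_1$ takes its values in $O_\eps$, and $\alpha|_{U_{\ell'}}=h_0^*\alpha=h_1^*\alpha=0$. This proves the injectivity.

\spa
(ii) Let $\beta\in H^j(O_\eps)$. Apply Proposition~\ref{pro:retract} with any $\ell$ and with $\ell'<\eps$. Regarding $h_1$ as a map $U_{\ell'}\to O_\eps$, we get a class $h_1^*\beta\in H^j(U_{\ell'})$. The whole homotopy sends $O_{\ell'/2}$ into $O_\eps$. Hence $h_1^*\beta$ and $\beta$ have the same restriction to $O_{\ell'/2}$. This proves the surjectivity.
\end{proof}

\begin{corollary}
Assume~\eqref{hyp:strict} and assume that $\Omega$ is connected. Then any two points of $\Med$ lie in a compact connected subset of $\Med$.
\end{corollary}

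\begin{proof}
Two points $x,y\in\Med$ have the same class in $H_0(\Omega)$. By Theorem~\ref{th:homology}, they have the same class in $H^{\mathrm{st}}_0(\Med_\ell)$ for some $\ell$, and this class is not zero. If they were in distinct connected components of the compact set $\Med_\ell$, there would be a partition $\Med_\ell=A\sqcup A'$ into compact sets with $x\in A$ and $y\in A'$. This is impossible, since $H^{\mathrm{st}}_0(\Med_\ell)\simeq H^{\mathrm{st}}_0(A)\oplus H^{\mathrm{st}}_0(A')$.
\end{proof}

Duality gives no information on the fundamental group, and the Gronwall inequality of Proposition~\ref{pro:propagation} depends on~\eqref{eq:balanced}. We therefore leave the following question unanswered.

\begin{question}\label{qu:general}
Is the inclusion $\Med\hookrightarrow\Omega$ a homotopy equivalence under the sole hypothesis~\eqref{hyp:strict}?
\end{question}

\end{document}
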